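\documentclass[osa,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{sloppy}

\title{Universal multi-port junctions written by vector solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all transmission matrices of the radiation-free junctions formed by a collision of $N$ solitons with $M$ components in a Kerr medium, and give the polarizations that produce each of them in closed form. For any prescribed distinct channel angles, $N-1$ components realize {\em every non-diagonal unitary matrix with nonzero leading principal minors}, up to port phases. This covers almost all unitary matrices, including the Fourier transform of any order. The condition on the minors is necessary, and $N-2$ components fail on an open set of matrices. We also find the exact range of $1\to N$ power splitting from an outer port, and show that two components cover all of it.
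\end{abstract}

\maketitle

A lossless optical multi-port is a device that maps the amplitudes in $N$ input waveguides to those in $N$ output waveguides by a unitary matrix. The X-junction is the case $N=2$. A family of multi-ports is called universal if this matrix can be chosen at will. The standard universal designs are meshes of $N(N-1)/2$ separately adjusted couplers, together with phase shifters~\cite{Reck,Clements}.

Colliding spatial solitons induce junctions that do not radiate at the writing wavelength~\cite{AA}. Miller and Akhmediev~\cite{MA} calculated the power transmission matrix for $N$ scalar solitons, which is fixed by the amplitudes and angles. Sukhorukov and Akhmediev~\cite{SA} showed that the polarizations of multi-component solitons provide additional control. They found the full range of splitting ratios for $N=2$. For larger $N$ they derived algebraic equations for the transmission of a given collision, and left the design to numerical optimization. Later work includes soliton-guided beam splitters and phase shifters~\cite{Steiglitz}, transparent crossings~\cite{Longhi}, and the factorization of vector-soliton collisions into pair collisions~\cite{Tsuchida}. To our knowledge, it has not been established which matrices a collision can produce. In this work we solve that inverse problem for all $N$ and $M$, and find the exact number of components needed for universality.

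We use the same model as Ref.~\cite{SA}, namely the Manakov equations~\cite{Manakov} for $M$ mutually incoherent components,
\begin{equation}\label{nls}
 i\frac{\partial\psi_m}{\partial z}
 +\frac12\frac{\partial^2\psi_m}{\partial x^2}+I\psi_m=0,
 \quad I=\sum_{m=1}^M|\psi_m|^2 .
\end{equation}
A weak probe obeys the same linear equation, with the index profile $I(x,z)$ regarded as given. Soliton $n$ has the wavenumber $k_n=r_n+i\mu_n$, where $r_n>0$ is its amplitude and $\mu_n$ its velocity (angle). The channels must separate, so we assume throughout that $\mu_1>\mu_2>\dots>\mu_N$.

Let $K={\rm diag}(k_n)$, and let $e$ be the row vector with entries $e_n=\exp(k_nx+ik_n^2z/2)$. For a constant positive definite Hermitian matrix $G$, define
\begin{equation}\label{W}
 W_{jl}=G_{jl}+\frac{e_j^*e_l}{k_j^*+k_l},\qquad u=eW^{-1}.
\end{equation}
The general $N$-soliton solution has the known Gram form~\cite{Dubrovin,Yang}
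\begin{equation}\label{sol}
 (\psi_1,\dots,\psi_M)=u\chi,\qquad K^\dagger G+GK=\chi\chi^\dagger ,
\end{equation}
where $\chi$ is any constant $N\times M$ matrix with nonzero rows $\chi_n$. The second equation gives $G_{jl}=\chi_j\chi_l^\dagger/(k_j^*+k_l)$. This is the Gram matrix of the linearly independent functions $\chi_ne^{k_n^*s}$ on $s<0$, so it is positive definite. The construction~(\ref{W}) is standard in the theory of transparent potentials~\cite{Nogami,Dubrovin,Boiti}. Its analogues, including orthonormalization of bound states by matrix factorization, are also used for fermionic mean fields~\cite{DT,Takahashi}.

We recall the short verification, since we need the identities involved. We have $W_x=e^\dagger e$ and $W_z=\frac i2(e^\dagger e_x-e_x^\dagger e)$. Applying $i\partial_z+\frac12\partial_x^2$ to $uW=e$ then gives $iu_z+\frac12u_{xx}+Iu=0$ with $I=(ue^\dagger)_x$. Hence
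\begin{equation}\label{I}
\begin{split}
 I=\partial_x^2\ln\det W&=u(K^\dagger W+WK-e^\dagger e)u^\dagger\\
 &=u(K^\dagger G+GK)u^\dagger ,
\end{split}
\end{equation}
which equals $\sum_m|\psi_m|^2$ by Eq.~(\ref{sol}). Furthermore, $u^\dagger u=-(W^{-1})_x$, and so
\begin{equation}\label{norm}
 \int_{-\infty}^{\infty}u^\dagger u\,dx=G^{-1}.
\end{equation}

To identify the modes of individual channels, we use the two Cholesky factorizations of $G$,
\begin{equation}\label{chol}
 G=RR^\dagger=LL^\dagger,\qquad \phi^-=uR,\quad \phi^+=uL .
\end{equation}
Here $R$ is upper triangular, $L$ is lower triangular, and both have positive diagonals. By Eq.~(\ref{norm}), each of the sets $\{\phi_j^-\}$ and $\{\phi_j^+\}$ is orthonormal.

Fix $j$ and $x-\mu_jz$, and let $z\to-\infty$. Then $|e_n|$ grows exponentially for $n<j$, decays exponentially for $n>j$, and is constant for $n=j$. In the system $uW=e$, put $w_n=u_ne_n^*$ for $n\le j$, and divide the equations with $l<j$ by $e_l$. Up to exponentially small coefficients, the system becomes
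\begin{equation}\label{limit}
\begin{aligned}
 f(k_l)&=0, && l<j,\\
 \sum_{n\ge j}u_nG_{nl}&=\delta_{lj}\,e_jf(k_j), && l\ge j,
\end{aligned}
\end{equation}
where $f(k)=1-\sum_{n\le j}w_n/(k+k_n^*)$. In the unknowns $w_1,\dots,w_{j-1},u_j,\dots,u_N$, its matrix is the sum of a positive definite block on the indices $\le j$ and another on the indices $\ge j$. It is therefore invertible, uniformly in the phase of $e_j$, and the omitted terms do not affect the limit. In particular, $u_n\to0$ for $n<j$.

The rational function $f$ is determined by its poles, the zeros in Eq.~(\ref{limit}), the value $f(\infty)=1$, and the residue at $-k_j^*$:
\[
 f(k)=\Big(1-\frac{w_j(b_j^-)^*}{k+k_j^*}\Big)
      \prod_{n<j}\frac{k-k_n}{k+k_n^*},
\]
where $b_j^-=\prod_{n<j}(k_j-k_n)/(k_j+k_n^*)$. As $R$ is upper triangular, in the limit we have $\phi_n^-=0$ for $n<j$ and $\phi_j^-=u_jR_{jj}$. As $uG=\phi^-R^\dagger$, the equations with $l>j$ give $\phi_n^-=0$ for $n>j$. The equation with $l=j$ then yields $\phi_j^-=y/[1+|y|^2/(2r_j)]$, with $y=b_j^-e_j/R_{jj}$. For $z\to+\infty$ the order of the indices is reversed, so $R$ is replaced by $L$, and $b_j^-$ by the corresponding product $b_j^+$ over $n>j$. Thus, as $z\to\pm\infty$,
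\begin{equation}\label{modes}
 \phi_j^\pm\simeq\sqrt{\frac{r_j}{2}}\,
 {\rm sech}\big[r_j(x-\mu_jz-x_j^\pm)\big]\,
 e^{i\arg(b_j^\pm e_j)} .
\end{equation}
The positions are given by $\exp(r_jx_j^-)=\sqrt{2r_j}\,R_{jj}/|b_j^-|$ and $\exp(r_jx_j^+)=\sqrt{2r_j}\,L_{jj}/|b_j^+|$. Both sides of Eq.~(\ref{modes}) have unit norm, so pointwise convergence in the moving frame implies convergence in $L^2$. No power is left for radiation.

A guided probe can be written as $\phi^-V^-=\phi^+V^+$, where the columns $V^-$ and $V^+$ hold the power-normalized input and output amplitudes. By Eq.~(\ref{chol}), {\em the transmission matrix is the ratio of the two Cholesky factors},
\begin{equation}\label{T}
 V^+=TV^-,\qquad T=L^{-1}R .
\end{equation}
It is unitary, and its leading principal minors $\prod_{j\le n}R_{jj}/L_{jj}$ are positive.

Next we relate $T$ to the incoming solitons. The writing field is $\phi^-R^{-1}\chi$. By Eq.~(\ref{sol}), the Gram matrix of the rows of $R^{-1}\chi$ is
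\begin{equation}\label{A}
 H=A+A^\dagger,\qquad A=R^{-1}K^\dagger R .
\end{equation}
The matrix $A$ is upper triangular with diagonal entries $k_j^*$, so $H_{jj}=2r_j$. Row $j$ of $R^{-1}\chi$ is therefore $\sqrt{2r_j}\,p_j$, where $p_j$ is a unit vector. By Eq.~(\ref{modes}), $p_j$ is the polarization of incoming soliton $j$, and
\begin{equation}\label{pol}
 H_{jl}=2\sqrt{r_jr_l}\;p_jp_l^\dagger .
\end{equation}
The wavenumbers and polarizations thus fix $A$. The rows of $R$ are left eigenvectors of $A$, and their Gram--Schmidt orthonormalization gives the rows of $T$. The lengths of these eigenvectors set the positions $x_j^-$ and have no effect on $T$.

This relation can be inverted explicitly. Let $E_n$ project on the first $n$ coordinates, so that $K^\dagger=k_N^*+\sum_{n<N}(k_n^*-k_{n+1}^*)E_n$. Split the first $n$ rows of $R$ as $(R_n\;R_n')$, with $R_n$ square, and those of $T$ as $(T_n\;T_n')$. Since $L$ is lower triangular, Eq.~(\ref{T}) gives $R_n^{-1}R_n'=T_n^{-1}T_n'$. Consequently,
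\begin{equation}\label{Z}
 R^{-1}E_nR=E_n+Z_n,\quad
 Z_n=\begin{pmatrix}0&T_n^{-1}T_n'\\0&0\end{pmatrix},
\end{equation}
and Eq.~(\ref{A}) becomes
\begin{equation}\label{H}
 H=2\,{\rm diag}(r_j)+\sum_{n=1}^{N-1}
 \big[(k_n^*-k_{n+1}^*)Z_n+{\rm h.c.}\big].
\end{equation}
Call a unitary matrix {\em regular} if all its leading principal minors are nonzero. Equations~(\ref{Z}) and~(\ref{H}) define $H$ for any regular target $T$. Output phases leave $H$ unchanged, while input phases conjugate it by a diagonal unitary matrix. We have shown that a realizable target is regular, and that its $H$ is the Gram matrix of $N$ vectors in $\mathbb C^M$.

Conversely, let $T$ be regular, and suppose that Eq.~(\ref{H}) gives $H=hh^\dagger$ for some $N\times M$ matrix $h$. There is a unique choice of output phases that makes the leading minors positive. Gaussian elimination then gives $T=L^{-1}R$ with positive diagonals. The factors are unique up to $(L,R)\to(DL,DR)$, with $D$ positive and diagonal. Unitarity of $T$ means that $RR^\dagger=LL^\dagger$, and we take this matrix as $G$. Put $\chi=Rh$. The algebra leading from Eq.~(\ref{A}) to Eq.~(\ref{H}) used only the factorization of $T$, so
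\[
 K^\dagger G+GK=RHR^\dagger=\chi\chi^\dagger .
\]
The rows of $\chi$ are nonzero, because $|\chi_j|^2=2r_jG_{jj}$. Equation~(\ref{sol}) is therefore an $N$-soliton solution with transmission matrix $T$, and $D$ places the incoming solitons wherever we wish. This proves the following criterion.

{\em (i) For given wavenumbers, a unitary matrix is realized, up to port phases, by a collision of $N$ solitons with $M$ components if and only if it is regular and the matrix~(\ref{H}) is positive semidefinite with rank at most $M$. The input polarizations are then given by Eq.~(\ref{pol}), and the input positions are arbitrary.}

The matrix $H$ is linear in the amplitudes and velocities, and the amplitudes can always be chosen to make it positive. Fix any velocities and take $r_j=r$ for all $j$. Then
\begin{equation}\label{Y}
 H=2r-Y,\quad Y=i\sum_{n=1}^{N-1}(\mu_n-\mu_{n+1})(Z_n-Z_n^\dagger).
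\end{equation}
The Hermitian matrix $Y$ is traceless and independent of $r$. If $Y=0$, then $A=K^\dagger$, so $R$ commutes with $K^\dagger$. In that case $R$ is diagonal, and so is the target. For any other regular target, the threshold
\begin{equation}\label{rc}
 r_c=\tfrac12\lambda_{\max}(Y)
\end{equation}
is positive. The matrix $H$ is positive definite for $r>r_c$, singular and positive semidefinite at $r=r_c$, and has a negative eigenvalue for $r<r_c$. Criterion~(i) now gives universality.

{\em (ii) For any prescribed distinct velocities, every non-diagonal regular unitary matrix is realized, up to port phases, by solitons of equal amplitude $r_c$ with $N-1$ components. Every larger common amplitude works with $N$ components, and no smaller one works.}

Each leading minor is a real-analytic function on the connected group $U(N)$ and equals one at the identity. The regular matrices therefore form an open dense set of full measure. They include all discrete Fourier matrices, whose leading minors are Vandermonde determinants. The other matrices, such as nontrivial permutations, can be approximated arbitrarily well but never realized exactly. A diagonal target has $H=2\,{\rm diag}(r_j)$, so the orthogonal polarizations of Ref.~\cite{SA} are the only way to obtain zero cross-talk.

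For typical targets the threshold is moderate. Let $\sigma_n$ be the smallest singular value of $T_n$. From $T_nT_n^\dagger+T_n'T_n'^\dagger=1$ we get $\|Z_n-Z_n^\dagger\|=(\sigma_n^{-2}-1)^{1/2}$, and hence
\begin{equation}\label{bound}
 r_c\le\frac12\sum_{n=1}^{N-1}(\mu_n-\mu_{n+1})\sqrt{\sigma_n^{-2}-1}.
\end{equation}
For Haar-distributed $T$ and $n\le N/2$, the squared singular values of $T_n$ have a joint density proportional to $\prod_i(1-\lambda_i)^{N-2n}\prod_{i<j}(\lambda_i-\lambda_j)^2$ on $[0,1]^n$~\cite{Forrester}. Rescaling the variables $1-\lambda_i$ gives ${\rm Prob}(\sigma_n^2>s)=(1-s)^a$, with $a=n(N-n)$. This also holds for $n>N/2$, since complementary diagonal blocks of a unitary matrix have the same smallest singular value. The mean of the square root in Eq.~(\ref{bound}) is then $\sqrt\pi\,\Gamma(a+\frac12)/\Gamma(a)\le\sqrt{\pi a}$. Thus the mean of $r_c$ is at most $(\sqrt\pi/4)N(\mu_1-\mu_N)$.

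We now show that unequal amplitudes and freely chosen angles cannot reduce the number $N-1$. Let $N\ge3$. A regular target determines $G$ up to $G\to DGD$. The numbers $g_{jl}=|G_{jl}|/\sqrt{G_{jj}G_{ll}}$ are therefore continuous functions of the target alone. Consider the open set of targets for which
\begin{equation}\label{open}
 2(N-2)\,g_{jl}<g_{1j}\,g_{1l},\qquad 2\le j<l\le N .
\end{equation}
It is nonempty: apply Eq.~(\ref{T}) to a matrix $G$ with unit diagonal, small nonzero entries elsewhere in the first row and column, and zeros in all other places. In any soliton realization, Eq.~(\ref{sol}) gives
\begin{equation}\label{overlap}
 \frac{|\chi_j\chi_l^\dagger|}{|\chi_j||\chi_l|}=c_{jl}\,g_{jl}\le1,
 \qquad c_{jl}=\frac{|k_j+k_l^*|}{2\sqrt{r_jr_l}} .
\end{equation}
The identity
\[
 2r_1(k_j+k_l^*)=(k_j+k_1^*)(k_1+k_l^*)-(k_j-k_1)(k_l^*-k_1^*),
\]
together with $|k_j-k_1|\le|k_j+k_1^*|$, implies $c_{jl}\le2c_{1j}c_{1l}$. By Eq.~(\ref{overlap}), this is at most $2/(g_{1j}g_{1l})$. Equation~(\ref{open}) then gives $c_{jl}g_{jl}<1/(N-2)$ for distinct $j,l\ge2$. The normalized Gram matrix of $\chi_2,\dots,\chi_N$ is strictly diagonally dominant, so these $N-1$ vectors in $\mathbb C^M$ are linearly independent.

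{\em (iii) On a nonempty open set of unitary matrices, every realization needs at least $N-1$ components, whatever the amplitudes and velocities. Hence $N-1$ is the least number of components for which the transmission matrices, with free port phases, are dense in $U(N)$.}

Far fewer components are needed if only the first input is illuminated. Let $t$ be the first column of $T$, so that $P_n=|t_n|^2$ are the output power fractions. The matrix $B=TAT^{-1}=L^{-1}K^\dagger L$ is lower triangular, and $Bt=k_1^*t$. By Eq.~(\ref{sol}), $B+B^\dagger$ is the Gram matrix of the rows $q_n$ of $L^{-1}\chi$. Thus $|q_n|^2=2r_n$, and $B_{nj}=q_nq_j^\dagger$ for $j<n$. With $s_n=\sum_{j\le n}q_j^\dagger t_j$, the eigenvalue equation reads
\begin{equation}\label{rec}
 (k_1^*-k_n^*)\,t_n=q_ns_{n-1},\qquad n\ge2 .
\end{equation}
It follows that
\[
 |s_n|^2-|s_{n-1}|^2=2r_nP_n+2(r_1-r_n)P_n=2r_1P_n ,
\]
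and so $|s_n|^2=2r_1(P_1+\dots+P_n)$. The Cauchy--Schwarz inequality in Eq.~(\ref{rec}) now gives
\begin{equation}\label{poly}
 P_n\le\frac{4r_1r_n}{|k_1-k_n|^2}\,(P_1+\dots+P_{n-1}),
 \quad n\ge2 .
\end{equation}

Conversely, take nonnegative $P_n$ that sum to one and satisfy Eq.~(\ref{poly}). Then $P_1>0$. Put $t_n=\sqrt{P_n}$ and choose $q_1\in\mathbb C^2$ with $|q_1|^2=2r_1$. For each successive $n$, Eq.~(\ref{rec}) fixes the component of $q_n$ along $s_{n-1}^\dagger$. By Eq.~(\ref{poly}), the orthogonal component can be chosen so that $|q_n|^2=2r_n$. These vectors define a lower triangular matrix $B$ with distinct diagonal entries $k_n^*$, so $B=L^{-1}K^\dagger L$ for a lower triangular $L$ with unit diagonal. Let $q$ be the matrix with rows $q_n$. Then $G=LL^\dagger$ and $\chi=Lq$ satisfy Eq.~(\ref{sol}). The first column of the resulting $T$ is the unit eigenvector of $B$ for $k_1^*$ with positive first entry, which is $t$.

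{\em (iv) For given wavenumbers and any $M\ge2$, the attainable power splittings from the first input are exactly the probability vectors that satisfy Eq.~(\ref{poly}).}

Scalar solitons give equality for every $n$, and so reach just one vertex of this polytope. The largest attainable $P_n$ is $4r_1r_n/|k_1+k_n^*|^2$, and it requires $P_l=0$ for all $l>n$. For $1<n<N$ it therefore exceeds the scalar value, in contrast to the two-port case.

We illustrate the design rule with two junctions. For $N=2$, Eqs.~(\ref{pol}) and~(\ref{H}) give
\[
 \frac{|T_{12}|^2}{|T_{11}|^2}
 =\frac{4r_1r_2}{|k_1-k_2|^2}\,|p_1p_2^\dagger|^2 .
\]
This recovers the X-junction of Ref.~\cite{SA}, including its equal splitting at $r_1=r_2=2$, $\mu_1=-\mu_2=1$, and polarization angle $\pi/3$.

For $N=3$, take the Fourier matrix $T_{jl}=\omega^{(j-1)(l-1)}/\sqrt3$, with $\omega=e^{2\pi i/3}$, and the velocities $(\mu,0,-\mu)$. Equation~(\ref{Y}) gives
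\[
 Y_{12}=i\mu,\quad Y_{13}=i\mu(1-\omega),\quad Y_{23}=i\mu(1+\omega).
\]
The eigenvalues of $Y/\mu$ solve $\lambda^3-5\lambda+2\sqrt3=0$, and the largest is $\sqrt3$. Hence $r_c=\sqrt3\,\mu/2$, and Eq.~(\ref{pol}) is solved by
\[
 p_1=(1,0),\quad p_2=(i,\sqrt2)/\sqrt3,\quad p_3=(\omega,0).
\]
Three equal two-component solitons thus write an {\em exact Fourier three-port}, up to port phases. The outer solitons have the same polarization, and the central one is rotated by $\arccos(1/\sqrt3)\approx54.7^\circ$.

These results are exact within the paraxial Kerr model at the writing wavelength, and they apply to both settings proposed in Ref.~\cite{SA}.
{\em 1. Reconfigurable multi-port.} Each of $N-1$ mutually incoherent sources is divided among $N$ beams that cross at fixed angles in a weakly saturated photorefractive medium. A new matrix is selected by setting the amplitude to $r_c$ and the complex weights of the sources to the entries of $p_j$. With one more source, the amplitude can stay at a fixed value $r$ for all targets with $r_c\le r$. The power transmission is unaffected by the beam positions and by the overall phase of each beam.
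{\em 2. Permanent multi-port.} The profile $I=\partial_x^2\ln\det W$ is fabricated directly, with $G$ obtained from the target by Gaussian elimination. The derivation of Eq.~(\ref{T}) requires only that $G$ be positive definite. The condition $H\ge0$ can therefore be dropped, provided that local decreases of the index are allowed.

In conclusion, the transmission matrices of junctions written by multi-component solitons are characterized by nonzero leading minors and a single linear matrix inequality. The rank of the matrix in this inequality is the number of components required, and its factorization gives the input polarizations. One collision with $N-1$ components realizes almost any unitary transformation of $N$ channels at prescribed angles and without radiation, and this number of components cannot be lowered.

\end{sloppy}
\end{document}
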